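\documentclass{article}
\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amsthm}

\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}{Lemma}
\newtheorem{Observation}{Observation}
\newtheorem*{MainResult}{Main Result}
\newtheorem*{TheoremA}{Theorem A}

\begin{document}

\begin{center}
{\large\bf
Beukers' conjecture on the generalized Ramanujan--Nagell equation $x^2-D=2^n$
}
\bigskip

Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
For a given odd positive integer $D$, let $N$ count the pairs of positive integers $(x,n)$ with $x^2-D=2^n$. We prove a conjecture of Beukers: $N\le 2$ unless $D$ lies in one of three explicit infinite families. The proof covers every $D$ and uses no machine computation. Together with known results on the three families, it determines all odd positive $D$ with $N\ge 3$, and all the solutions for these $D$.
\end{abstract}

\section{Introduction}

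Let $D$ be an odd positive integer, and let $N$ be the number of pairs of positive integers $(x,n)$ satisfying
$$ x^2-D=2^n. \eqno{(1)}$$

For negative odd $D$, a case which includes Ramanujan's equation $x^2+7=2^n$, Beukers \cite{Be} found every value of $D$ giving more than one solution. Positive $D$ is harder, because the field $\mathbb{Q}(\sqrt D)$ has infinitely many units. The history of both cases is told in \cite{LS}, and recent computer searches are reported in \cite{G}.

Beukers found three infinite families of positive $D$ with $N\ge 3$:
\begin{align*}
&\text{Type I:} && D=2^{2k}-3\cdot 2^{k+1}+1, && k\ge 3;\\
&\text{Type II:} && D=\left(\frac{2^{2k+1}-17}{3}\right)^2-32, && k\ge 3;\\
&\text{Type III:} && D=2^{2l}+2^{2k}-2^{k+l+1}-2^{k+1}-2^{l+1}+1, && k\ge 2,\ l\ge k+2.
\end{align*}
The main upper bounds for $N$ have been the following.

\smallskip
(A) $N\le 4$ for every $D$, and $N\le 3$ unless $D$ is of Type I, II, or III (Beukers \cite{Be}). The same paper classifies the cases with $N\ge 3$ and $D<10^{12}$.

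\smallskip
(B) $N\le 3$ unless $D$ is of Type I (Le \cite{Le2}).

\smallskip
(C) $N\le 2$ unless $D$ is of Type I, II, or III, provided that $U^2-DV^2=-1$ is solvable in integers (Le \cite{Le1}).

\smallskip
In a letter to Le, Beukers conjectured that (C) holds without the proviso. The survey \cite{LS} lists this as an unsolved problem (Conjecture 2.1) and gives references for some further special cases. Here we prove the conjecture. We first fix some notation.

\begin{Observation}
If $N\ge 2$, then $D\equiv 1 \bmod 8$ and $n\ge 3$ in every solution.
\end{Observation}

Indeed, $x$ is odd, so $D\equiv 7$, $5$, or $1 \bmod 8$ according as $n=1$, $n=2$, or $n\ge 3$.

\begin{Observation}
If $N\ge 2$, then $D$ is not a square. In particular $D\ge 17$.
\end{Observation}

Indeed, if $D$ is a square, then $x\pm\sqrt D$ are powers of 2 whose difference is twice an odd number, so $x=\sqrt D+2$.

Suppose $N\ge 3$. Write the three smallest solutions to (1) as
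$$ x_i^2-D=4A_i \quad (i=1,2,3),\qquad x_1\equiv x_2\equiv x_3 \bmod 4,\qquad x_2>0. \eqno{(2)}$$
Here $2\le A_1<A_2<A_3$ are powers of 2, and we allow $x_1$ and $x_3$ to be negative in order to meet the congruence. For $i<j$, subtraction gives
$$ \frac{x_j+x_i}{2}\cdot\frac{x_j-x_i}{2}=A_i\left(\frac{A_j}{A_i}-1\right).$$
The two factors on the left have the same sign, and the first is odd. So $a_{ij}=|x_j+x_i|/2$ and $b_{ij}=|x_j-x_i|/(2A_i)$ are odd positive integers, and
$$ a_{ij}b_{ij}=\frac{A_j}{A_i}-1,\qquad |x_j|=a_{ij}+A_ib_{ij},\qquad |x_i|=|a_{ij}-A_ib_{ij}|. \eqno{(3)}$$

\begin{Lemma}
If $a_{ij}=1$ or $b_{ij}=1$ for some $i<j$, then $D$ is of Type I or III.
\end{Lemma}

\begin{proof}
Put $F(U,V)=(V-U-1)^2-4U=U^2+V^2+1-2UV-2U-2V$. By (2) and (3), $D=F(A_i,A_j)$ if $a_{ij}=1$, and $D=F(A_i,A_j/A_i)$ if $b_{ij}=1$. Since $F$ is symmetric and $F(U,U)=1-4U$, we have $D=F(2^k,2^l)$ with $1\le k<l$. If $k\ge 2$ and $l\ge k+2$, this is Type III. Otherwise $D$ is of Type I, because $F(2,U)=F(U,2U)=U^2-6U+1$, which is negative for $U=2$ and $U=4$.
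\end{proof}

Call $D$ {\it irregular} if $N\ge 3$ and $D$ is of neither Type I nor Type III. For irregular $D$ we write
$$ A=A_1,\quad B=A_2,\quad C=A_3,\quad a=a_{12},\quad b=b_{12},\quad c=Ab.$$
Then $a\ge 3$ and $b\ge 3$ by Lemma 1, and
$$ x_1=a-c,\qquad x_2=a+c,\qquad B=A(ab+1)=ac+A. \eqno{(4)}$$
Since $ab+1$ is a power of 2, and since $1/a+1/c\le 1/2$, we also have
$$ B\ge 16A\ge 32,\qquad 9\le x_2<B/2. \eqno{(5)}$$

\begin{MainResult}
Let $D$ be an odd positive integer. Then (1) has at most two solutions in positive integers $(x,n)$, unless $D$ is of Type I, II, or III.
\end{MainResult}

As $a$ is odd and $c$ is even, $c\ne a$. The Main Result is therefore a consequence of Theorems 1 and 2, which treat $c>a$ and $c<a$ in Sections 3 and 4. Section 5 lists all solutions when $N\ge 3$.

As in \cite{Be}, \cite{Le1}, and \cite{Le2}, we use the factorization (3) and the numbers $\gamma_i=(x_i+\sqrt D)/2$. The logarithms of these numbers and their conjugates generate a plane lattice. The main new step (Lemma 4) is that the two smallest solutions give the shortest vectors of this lattice in a suitable norm, and hence give a basis. It follows that $\gamma_3=\pm\gamma_1^{\pm p}\gamma_2^{q}$, and we show that only four pairs $(p,q)$ can occur. Each pair leads to an equation which can be solved by hand.

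The one deep result used in the proof of the Main Result is the following theorem of Bauer and Bennett, which sharpens a bound in \cite{Be}. It is important for us that the exponent exceeds $1/4$.

\begin{TheoremA} {\rm \cite[Corollary 1.7, with base 2]{BB}}
Let $x\ge 1$ and $n\ge 3$ be integers with $x^2\ne 2^n$. Then
$$ |x^2-2^n|>2^{0.26\,n}, $$
unless $(x,n)=(3,3)$ or $(181,15)$, in which cases $|x^2-2^n|=1$ or $7$.
\end{TheoremA}

\section{Preliminary Lemmas}

In Lemmas 2 through 5, $D$ is irregular. Since $D\ge 17$, Theorem A applied to the third solution gives
$$ D>(4C)^{0.26}. \eqno{(6)}$$

\begin{Lemma}
We have $C\ge 8B^2$ and $B<6D$.
\end{Lemma}

\begin{proof}
Let $u=b_{23}$, so that $u\ge 3$ by Lemma 1. By (3), $a_{23}=Bu\pm x_2$ and $C/B=1+u(Bu\pm x_2)$. Thus
$$ \frac{C}{B^2}=u^2+d,\qquad\text{where}\quad d=\frac{1\pm ux_2}{B}.$$
By (5), $x_2\le B/2-1$, so $|d|<u/2$ and $C/B^2>\frac56u^2>7$. Hence $C/B^2=2^j$ with $j\ge 3$, which is the first assertion. Also $d=2^j-u^2$ is an odd integer.

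Suppose $B\ge 6D$. Then $x_2^2=D+4B\le\frac{25}{6}B$. Using $ux_2\ge 27$ and $u^2<\frac65\, 2^j$, we get
$$ d^2\le\left(\frac{28}{27}\right)^2\frac{u^2x_2^2}{B^2}<\frac{6\cdot 2^j}{B}\le\frac{2^j}{D}. \eqno{(7)}$$

If $(u,j)=(3,3)$, then (7) gives $D<8$, which is false.

If $(u,j)=(181,15)$, then $d=7$, and (7) gives $B<4096$. On the other hand $7B=1+181x_2>362\sqrt B$, so $B>2048$. This is impossible for a power of 2.

In all other cases Theorem A gives $d^2>2^{0.52j}$, so that $D<2^{0.48j}$ by (7). But $4C>D^22^j$, so (6) gives $D^{0.48}>2^{0.26j}$. These two inequalities are incompatible, since $0.48^2<0.26$.
\end{proof}

For $\xi\in\mathbb{Q}(\sqrt D)$, let $\xi'$ be the conjugate of $\xi$, and put
$$ y(\xi)=\frac{\xi-\xi'}{\sqrt D}.$$
Let $\gamma_i=(x_i+\sqrt D)/2$, so that $\gamma_i\gamma_i'=A_i$ and $y(\gamma_i)=1$. Let $G$ be the multiplicative group generated by $-1$, $\gamma_1$, $\gamma_2$, $\gamma_3$. Every $\xi\in G$ satisfies $\xi\xi'=2^m$ for some integer $m$.

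\begin{Lemma}
Let $\xi\in G$, with $\xi\ne\pm1$ and $\xi\xi'=2^m\ge 1$. Then $y(\xi)$ is a nonzero integer. If $|y(\xi)|<3$, then $\pm\xi=(x+\sqrt D)/2$ for an integer $x$ with $x^2-D=2^{m+2}$ and $x\equiv x_1\bmod 4$.
\end{Lemma}

\begin{proof}
Since $D\equiv 1\bmod 8$, we can embed $\mathbb{Q}(\sqrt D)$ in the 2-adic field $\mathbb{Q}_2$ in such a way that $\sqrt D\equiv x_1\bmod 4$. For an odd integer $x$, the number $(x+\sqrt D)/2$ is then a 2-adic unit exactly when $x\equiv x_1\bmod 4$. By (2), every element of $G$ is a 2-adic unit.

Put $x=\xi+\xi'$ and $y=y(\xi)$. Both lie in $\mathbb{Z}[1/2]$, because $\gamma_i$ and $\gamma_i^{-1}=\gamma_i'/A_i$ lie in $\mathbb{Z}[1/2,\sqrt D]$. Both are 2-adic integers, because $\xi$ and $\xi'=2^m/\xi$ are. So $x$ and $y$ are rational integers, and $x^2-Dy^2=2^{m+2}$.

If $m=0$, then $\xi$ and $\xi'$ are both 2-adic units, so $y$ is even. Here $y\ne 0$ since $\xi\ne\pm1$, and $y\ne\pm2$ since $D+1\equiv 2\bmod 4$ is not a square. So $|y|\ge 4$.

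If $m>0$, then $y$ is odd. If also $|y|<3$, we may change the sign of $\xi$ to get $y=1$. Then $x\equiv x_1\bmod 4$, since $\xi$ is a 2-adic unit.
\end{proof}

From now on $\sqrt D$ is the positive real square root. For $\xi\in G$ the numbers $\xi$ and $\xi'$ have the same sign, so we can define a homomorphism $\lambda\colon G\to\mathbb{R}^2$ by
$$ \lambda(\xi)=(s,t)=\big(\log(\xi\xi'),\ \log(\xi/\xi')\big).$$
Its kernel is $\{\pm1\}$. Let $\Lambda=\lambda(G)$, let $\|(s,t)\|=|s|+|t|$, and let $L=\log D$. When $s\ge 0$, the numbers $|\xi|$ and $|\xi'|$ are $e^{(s\pm|t|)/2}$ in some order, and so
$$ |y(\xi)|\sqrt D=2e^{s/2}\sinh(|t|/2)<\max(|\xi|,|\xi'|)=e^{\|\lambda(\xi)\|/2}. \eqno{(8)}$$

Write $v_i=\lambda(\gamma_i)=(s_i,t_i)$ and $\tau_i=|t_i|$. Then $s_i=\log A_i$, and $t_i$ has the sign of $x_i$. By (8), $2\sinh(\tau_i/2)=\sqrt{D/A_i}$. By (5) and Lemma 2, $D<x_2^2<B^2<C$. Hence
$$ \tau_1>\tau_2>\tau_3>0,\qquad \tau_3<1. \eqno{(9)}$$
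Also $\|v_i\|=2\log\big((|x_i|+\sqrt D)/2\big)$. Lemma 2 gives $x_2^2=D+4B<25D$, so
$$ L<\|v_1\|<\|v_2\|<L+2\log 3. \eqno{(10)}$$

\begin{Lemma}
$\Lambda$ is a lattice with basis $v_1$, $v_2$.
\end{Lemma}

\begin{proof}
Let $v=\lambda(\xi)$ be a nonzero element of $\Lambda$ with $\|v\|\le\|v_2\|$. Replacing $v$ by $-v$ if necessary, we may assume $\xi\xi'\ge 1$. By (8) and (10), $|y(\xi)|<3$. By Lemma 3, $\pm\xi=(x+\sqrt D)/2$, where $|x|$ gives a solution to (1) and $x\equiv x_1\bmod 4$. The inequality $\|v\|\le\|v_2\|$ says that $|x|\le x_2$. Since (2) lists the smallest solutions, $x=x_1$ or $x=x_2$.

So the only elements of $\Lambda$ in the convex set $\|v\|\le\|v_2\|$ are $0$, $\pm v_1$, $\pm v_2$. In particular $\Lambda$ is discrete. The vectors $v_1$ and $v_2$ are linearly independent, since $\tau_1/s_1>\tau_2/s_2$. The closed triangle with vertices $0$, $v_1$, $v_2$ lies in the convex set above, so it contains no point of $\Lambda$ other than its vertices. For a plane lattice this implies that $v_1$, $v_2$ is a basis.
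\end{proof}

We now set up notation which serves for both $c>a$ and $c<a$. Let $g=\min(a,c)$ and $h=\max(a,c)$, and put
$$ \alpha=\frac{g-h+\sqrt D}{2},\qquad \beta=\gamma_2=\alpha+h,\qquad Y(p,q)=y(\alpha^p\beta^q),\qquad Z=g^2-A.$$
By (4), $\alpha=\gamma_1$ if $c>a$, and $\alpha=-\gamma_1'=-A/\gamma_1$ if $c<a$. In both cases $\alpha\alpha'=A$ and
$$ \alpha^2=(g-h)\alpha-A,\qquad \alpha\beta=g\alpha-A. \eqno{(11)}$$
The second equation gives $Y(1,q+1)=gY(1,q)-A\,y(\beta^q)$. Since $y(\alpha)=y(\beta)=1$ and $y(\beta^2)=x_2$, we find
$$ Y(1,1)=g,\qquad Y(1,2)=Z,\qquad Y(1,3)=gZ-Ax_2. \eqno{(12)}$$
Expanding both sides verifies the identity
$$ y(\xi)\,y(\xi\eta^2)=y(\xi\eta)^2-\xi\xi'\,y(\eta)^2.$$
Taking $(\xi,\eta)=(\alpha\beta,\beta)$, $(\alpha,\beta^2)$, $(\beta,\alpha\beta)$, $(\beta,\alpha\beta^2)$ in turn, we obtain
$$ g\,Y(1,3)=Z^2-AB, \eqno{(13)}$$
$$ Y(1,4)=Z^2-Ax_2^2, \eqno{(14)}$$
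$$ Y(2,3)=Z^2-Bg^2, \eqno{(15)}$$
$$ Y(2,5)=Y(1,3)^2-BZ^2. \eqno{(16)}$$
If $c>a$, then $A$ divides $h$. In the ring $\mathbb{Z}[\alpha]$ we then have $\beta\equiv\alpha$ and $\alpha^2\equiv a\alpha$ modulo $A$, by (11). Thus, for positive $p$ and $q$,
$$ Y(p,q)\equiv a^{p+q-1}\bmod A\qquad\text{when } c>a. \eqno{(17)}$$

\begin{Lemma}
For one of the four pairs $(p,q)=(1,2)$, $(1,3)$, $(1,4)$, $(2,5)$, we have
$$ Y(p,q)=\pm1\ \text{ if } c>a,\qquad Y(p,q)=\pm A^p\ \text{ if } c<a. \eqno{(18)}$$
\end{Lemma}

\begin{proof}
Let $\epsilon=1$ if $c>a$ and $\epsilon=-1$ if $c<a$, so that $\epsilon v_1=(\epsilon s_1,-\tau_1)$. By Lemma 4 there are integers $p$ and $q$ with $v_3=\epsilon pv_1+qv_2$. This means that $\gamma_3=\pm\gamma_1^{\epsilon p}\gamma_2^q$, which gives (18) because $y(\gamma_3)=1$. It remains to determine $(p,q)$. We have
$$ s_3=\epsilon ps_1+qs_2,\qquad t_3=q\tau_2-p\tau_1. \eqno{(19)}$$

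By (9), $0<|t_3|<\tau_2<\tau_1$. So $pq>0$ and $|p|\le|q|$. Since $s_3>0$ and $s_2>s_1$, we get $1\le p\le q$. Also $\gcd(p,q)=1$. Otherwise $v_3/\gcd(p,q)=\lambda(\xi)$ for some $\xi\in G$, and the first equality in (8) gives $0<|y(\xi)|<y(\gamma_3)=1$, contrary to Lemma 3.

By (6) and (9), $s_3+\tau_3<\log(4C)<4L$. On the other hand, (19) and (10) give
$$ s_3+t_3\ge q\|v_2\|-p\|v_1\|>(q-p)L.$$
Hence $q-p\le 3$. The coprime pairs with $2p\le q\le p+3$ are the four pairs in the lemma. So it suffices to show $q\ge 2p$.

Suppose $Z>0$. The number $\xi=\alpha\beta^2$ and its conjugate are negative, and $\xi-\xi'=Z\sqrt D>0$. Therefore $2\tau_2-\tau_1=\log(\xi/\xi')<0$. By (19), $q\tau_2=p\tau_1+t_3>(2p-1)\tau_2$, so $q\ge 2p$.

Now suppose $Z\le 0$ and $q<2p$. Since $c^2>A$, we must have $c>a$ and $9\le a^2<A$. From $\gamma_2<x_2<B$ we get $s_2-\tau_2=2\log\gamma_2'=2\log(B/\gamma_2)>0$. So (19) and (10) give
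$$ 4L>s_3-t_3=p\|v_1\|+q(s_2-\tau_2)>pL.$$
Thus $p\le 3$, and $(p,q)$ is one of $(1,1)$, $(2,3)$, $(3,4)$, $(3,5)$. By (17) and (18), $a^r\equiv\pm1\bmod A$, where $r=1$, $4$, $6$, $7$ respectively. When $r$ is even the sign is plus, since $8\mid A$.

The order of $a$ modulo $A$ is a power of 2. So, if $r=1$, $6$, or $7$, then $a^2\equiv 1\bmod A$, contradicting $9\le a^2<A$. If $r=4$, then $a^2\equiv 1\bmod A/2$, so $(a-1)(a+1)=A/2$. This forces $a=3$ and $A=16$. But then (15) gives $Y(2,3)=49-9B\ne\pm1$.
\end{proof}

We will also need some facts about one Pell equation. For $n\ge 0$, define integers $T_n$ and $U_n$ by $T_n+U_n\sqrt8=(3+\sqrt8)^n$. These pairs are all the nonnegative solutions to $T^2-8U^2=1$. Both sequences satisfy $X_{n+2}=6X_{n+1}-X_n$, and
$$ T_0,T_1,\dots=1,\,3,\,17,\,99,\,577,\dots,\qquad U_0,U_1,\dots=0,\,1,\,6,\,35,\,204,\,1189,\dots.$$
The definition gives
$$ U_{2n}=2T_nU_n,\qquad U_{n+1}=T_n+3U_n,\qquad U_{2n+1}+1=2T_nU_{n+1}. \eqno{(20)}$$
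Each $T_n$ is odd, and $U_n\equiv n\bmod 2$. By the first formula in (20), $U_n$ and $n$ are therefore divisible by exactly the same power of 2 when $n\ge 1$.

\begin{Lemma}
Suppose $X^2-MW^2=\pm1$, where $X$ is an integer, $W$ is an odd positive integer, and $M=2^m\ge 4$. Then the sign is plus and $m$ is odd. Moreover:

(i) if $M\ge 32$, then $3\mid W$;

(ii) if $W<M$, then $(M,W)=(8,1)$, $(32,3)$, or $(128,51)$.
\end{Lemma}

\begin{proof}
Reduction modulo 4 gives the sign. Two positive squares cannot differ by 1, so $m$ is odd, say $m=2r+3$. Then $2^rW=U_n$, where $n$ is an odd multiple of $2^r$.

If $M\ge 32$, then $n$ is even, and the recurrence shows $3\mid U_n$. This proves (i).

If $W<M$, then $5^{n-1}\le U_n<2^{3r+3}\le 8n^3$, so $n\le 5$. The values $n=1,\dots,5$ give $(M,W)=(8,1)$, $(32,3)$, $(8,35)$, $(128,51)$, $(8,1189)$. This proves (ii).
\end{proof}

\section{The case $c>a$}

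\begin{Theorem}
If $D$ is irregular and $c>a$, then $D$ is of Type II.
\end{Theorem}

\begin{proof}
Here $g=a$, the number $Z=a^2-A$ is odd, and $a^2<ac<B$. By Lemma 5, $Y(p,q)=\pm1$ for one of four pairs $(p,q)$.

\medskip
{\it Case 1: $(p,q)=(1,2)$.}

By (12), $a^2-A=\pm1$. Since $a\ge 3$, we have $A\ge 8$, and the sign is plus. So $(a-1)(a+1)=A$, giving $a=3$ and $A=8$. Now $B/8=3b+1$ is a power of 2 which is at least 16 and is congruent to 1 modulo 3. Thus $B=2^{2k+1}$ with $k\ge 3$. By (4), $c=(B-8)/3$ and $|x_1|=c-3=(B-17)/3$. So $D=x_1^2-32$ is of Type II.

\medskip
We show that the other three cases are impossible.

\medskip
{\it Case 2: $(p,q)=(1,3)$.}

By (13),
$$ Z^2-AB=\pm a. \eqno{(21)}$$
Hence $a\equiv\pm1\bmod 8$, so $a\ge 7$. By (17), $a^3\equiv\pm1\bmod A$. This implies $a\equiv\pm1\bmod A$, so $A\le a+1$.

If $a=7$, then $A=2$, $4$, or $8$, and $Z=47$, $45$, or $41$. Reducing (21) modulo 8 shows that $AB=Z^2+7$, which is $2216$, $2032$, or $1688$. None of these is a power of 2.

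If $a\ge 9$, then $Z\ge a^2-a-1\ge\frac{71}{81}a^2$, so $AB\ge Z^2-a>\frac34a^4$. But Theorem A applied to (21) gives $AB<a^{50/13}$. So $a^{2/13}<4/3$, which is false because $9^{2/13}>1.4$.

\medskip
{\it Case 3: $(p,q)=(1,4)$.}

By (14), $Z^2-Ax_2^2=\pm1$.

Suppose $A=2$. Then $Z=a^2-2\equiv 7\bmod 8$, and reduction modulo 8 shows that $2x_2^2=Z^2+1$. By (4), $ax_2=Z+B$. So $2(Z+B)^2=(Z+2)(Z^2+1)$, that is,
$$ 2B(B+2Z)=(Z+1)(Z^2-Z+2).$$
The left side is divisible by $4B$, while $Z^2-Z+2\equiv 4\bmod 8$. So $B$ divides $Z+1=a^2-1$. This contradicts $0<a^2-1<B$.

Suppose $A\ge 4$. By Lemma 6, $Z^2-1=Ax_2^2$ and $A=2K^2$, where $K\ge 2$ is a power of 2. Then $Z\equiv 1\bmod 8$, so $16\mid A$ and $K\ge 4$. Since $|Z|>x_2>c\ge 3A$ and $Z>-A$, the number $Z$ is positive. The coprime integers $Z-1$ and $(Z+1)/2$ have product $(Kx_2)^2$, and the second is odd. So there are odd positive integers $w$ and $z$ with
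$$ Z-1=K^2w^2,\qquad Z+1=2z^2,\qquad x_2=wz,\qquad z^2-\frac A4\,w^2=1.$$
Now $a^2=Z+A=(Kw)^2+2K^2+1$. Hence $a\ge Kw+1$, and it follows that $w\le K<A/4$. By Lemma 6(ii), $(A,w)=(32,1)$, $(128,3)$, or $(512,51)$. The first two give $x_2=3$ and $x_2=51$, contrary to $x_2>3A$. The third has $K=16$, contrary to $w\le K$.

\medskip
{\it Case 4: $(p,q)=(2,5)$.}

By (16), $Y(1,3)^2-BZ^2=\pm1$. We have $|Z|<\max(a^2,A)<B$ and $B\ge 32$. By Lemma 6(ii), $(B,|Z|)=(32,3)$ or $(128,51)$. Recall from (5) that $A\le B/16$. In the first case $A=2$ and $a^2=5$. In the second, $A=2$, $4$, or $8$, and $a^2=53$, $55$, or $59$. All of these are impossible.
\end{proof}

\section{The case $c<a$}

\begin{Theorem}
There is no irregular $D$ with $c<a$.
\end{Theorem}

\begin{proof}
Suppose $D$ is irregular and $c<a$, so that $g=c=Ab$. Put
$$ W=Ab^2-1,\qquad R=B/A=ab+1.$$
Then $Z=AW$, the number $W$ is odd, and $R$ is a power of 2. Since $Ab^2=cb<ab$, we have
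$$ 17\le W<R<B. \eqno{(22)}$$
By Lemma 5, $Y(p,q)=\pm A^p$ for one of four pairs $(p,q)$.

\medskip
{\it Case 1: $(p,q)=(1,2)$.}

By (12), $W=\pm1$, contrary to (22).

\medskip
{\it Case 2: $(p,q)=(1,3)$.}

Dividing (13) by $A^2$ gives $W^2-R=\pm b$. Hence $R\ge(2b^2-1)^2-b>b^4$, so that $0<|W^2-R|<R^{1/4}$. By Theorem A and (22), $W=181$. But then $Ab^2=182$, which is impossible since 182 is squarefree.

\medskip
{\it Case 3: $(p,q)=(1,4)$.}

Dividing (14) by $A$ gives $x_2^2-AW^2=\pm1$.

Suppose $A=2$. Reduction modulo 8 shows that $x_2^2=2W^2-1$. By (4), $bx_2=R+W$. So $2(R+W)^2=(W+1)(2W^2-1)$, that is,
$$ 2R(R+2W)=(W-1)(2W^2+2W+1).$$
The last factor is odd, so $R$ divides $W-1$. This contradicts (22).

Suppose $A\ge 4$. By Lemma 6, $x_2^2-AW^2=1$ and $A$ is an odd power of 2. Then $W\equiv 2b^2-1\not\equiv 0\bmod 3$, so Lemma 6(i) gives $A=8$. Thus $W=U_{2k+1}$ for some $k\ge 0$, and (20) gives
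$$ T_kU_{k+1}=\frac{W+1}{2}=4b^2.$$
As $b$ and $T_k$ are odd, $k+1\equiv 4\bmod 8$. Write $k+1=2j$ with $j\equiv 2\bmod 4$. By (20) again,
$$ T_j\cdot T_k\cdot\frac{U_j}{2}=b^2. \eqno{(23)}$$
The recurrence gives $T_{n+2}\equiv-T_n\bmod 3$, so $T_j\equiv 2\bmod 3$. Clearly $T_j$ is prime to $U_j$. A prime dividing both $T_j$ and $T_k$ divides $U_{k+1}=2T_jU_j$, hence divides $U_{k+1}-T_k=3U_k$, and hence equals 3. Since $T_j\equiv 2\bmod 3$, there is no such prime. By (23), $T_j$ is a square, which contradicts $T_j\equiv 2\bmod 3$.

\medskip
{\it Case 4: $(p,q)=(2,5)$.}

By (12), $Y(1,3)=A(cW-x_2)$. Dividing (16) by $A^2$ gives $(cW-x_2)^2-BW^2=\pm1$. By (22) and Lemma 6(ii), $W=51$. But then $Ab^2=52$, which is impossible for odd $b\ge 3$.
\end{proof}

Theorems 1 and 2 show that every irregular $D$ is of Type II. This proves the Main Result.

\section{The solutions when $N\ge 3$}

\begin{Theorem}
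Let $D$ be an odd positive integer. Then $N=4$ if $D$ is of Type I, $N=3$ for the remaining $D$ of Type II or III, and $N\le 2$ for all other $D$. When $N\ge 3$, the solutions $(x,n)$ to (1) are:
\begin{align*}
&\text{Type I:} && (2^k-3,\,3),\quad (2^k-1,\,k+2),\quad (2^k+1,\,k+3),\quad (3\cdot 2^k-1,\,2k+3);\\
&\text{Type II:} && \Big(\tfrac{2^{2k+1}-17}{3},\,5\Big),\quad \Big(\tfrac{2^{2k+1}+1}{3},\,2k+3\Big),\quad \Big(\tfrac{17\cdot 2^{2k+1}-1}{3},\,4k+7\Big);\\
&\text{Type III:} && (2^l-2^k-1,\,k+2),\quad (2^l-2^k+1,\,l+2),\quad (2^l+2^k-1,\,k+l+2).
\end{align*}
\end{Theorem}

\begin{proof}
The listed pairs, which are due to Beukers, are solutions by direct substitution. By (A) there are no others when $D$ is of Type I, and by (B) there are no others for the remaining $D$ of Type II or III. For all other $D$ we apply the Main Result.
\end{proof}

\noindent
{\it Comment on sharpness and on odd prime bases:} The bound $N\le 2$ is attained outside the three families. For example, $D=33$ has the solutions $(7,4)$ and $(17,8)$. Le has made analogous conjectures for $x^2-D=P^n$ and $x^2-D=4P^n$ with $P$ an odd prime (see \cite[Conjectures 2.3 and 2.4]{LS}). We do not prove these, since our argument depends on Theorem A and Lemma 6, both of which are special to the base 2.

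\end{document}
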